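\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Why do shape resonances disappear in a weak electric field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Herbst and Mavi that confines the
resonances of two delta barriers in a weak electric field $f$ to neighborhoods
of the origin and of the rays $\arg z=0$ and $\arg z=-2\pi/3$. The proof uses
two elementary identities for the resonant state and the leading term of
$\Ai'/\Ai$. No expansion of a determinant is needed. We obtain the full
theorem, uniformly at all energies, with a smaller constant and a larger
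resonance-free disk at the origin.
\end{abstract}

\tableofcontents

\section{Introduction}

A particle held between two high barriers escapes slowly, and its decay is
described by resonances close to the real axis. One would expect a weak
electric field to move these resonances only a little. Herbst and Rama
\cite{HR} found models in which this expectation is wrong, and Herbst and Mavi
\cite{HM} showed that it is wrong for the shape resonances of a pair of delta
functions.

Fix $\kappa,\eta>0$ and consider, for $f>0$, the self-adjoint operator
\begin{equation}\label{H}
 H_{\kappa,\eta,f}=-\frac{d^2}{dx^2}+fx+\frac1\eta(\delta_\kappa+\delta_{-\kappa})
\end{equation}
in $L^2(\mathbb R)$. Its Green's function continues meromorphically from
$\im z>0$ to the whole plane. The poles, which lie in $\im z\le0$, are the
resonances. Throughout we write
\[
 L=\log(f^{-1}+|z|).
\]
The following is the main theorem of \cite{HM}, where it is stated for $M>20$.

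\begin{theorem}\label{main}
There is an $f_0>0$, depending only on $\kappa$ and $\eta$, with the following
property. Let $0<f<f_0$, $0<\beta<1$ and $M\ge5$, and let $z$ be a resonance of
$H_{\kappa,\eta,f}$. Then either $f^{2/(3\beta)}<|z|\le f^{\beta/2}$, or else
$|z|>f^{\beta/2}$ and one of the following inequalities holds:
\begin{align}
 |\arg z|&<|z|^{-3/2}MfL,\label{ray1}\\
 |\arg z+2\pi/3|&<|z|^{-1}(1+|z|^{-1/2})MfL.\label{ray2}
\end{align}
\end{theorem}

In particular a compact subset of the open fourth quadrant contains no
resonances once $f$ is small, whatever shape resonances it contains at $f=0$.

We deduce Theorem \ref{main} from a statement about the kinetic energy $z-fx$
inside the well, in which the two rays play the same role. Let
\[
 \Gamma=[0,\infty)\cup e^{-2\pi i/3}[0,\infty),\qquad \rho=3fL|z|^{-1/2}.
\]

\begin{theorem}\label{geom}
For sufficiently small $f>0$, every resonance $z$ of $H_{\kappa,\eta,f}$
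satisfies $|z|>f^{2/3}$ and $\dist(z-fx,\Gamma)<\rho$ for some
$x\in[-\kappa,\kappa]$.
\end{theorem}

The proof in \cite{HM} identifies the resonances with the zeros of a
determinant made of products of Airy functions. The determinant is expanded in
three sectors with remainders of second order in $f$, and its terms are
compared in five regions. A lower bound for the oscillating coefficient of the
leading term and a Taylor expansion at the origin are also needed.

Later work concerns other perturbations. Jensen and Yajima \cite{JY} prove for
a class of finite rank perturbations that resonances cannot converge to a zero
field resonance. Korotyaev \cite{K} treats compactly supported $L^2$ potentials
at fixed field and high energy. Closest to our subject is the paper of Froese
and Herbst \cite{FH} on bounded potentials of compact support, with $z$ in a
compact set. They show that in the sector
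\[
 S=\{z\ne0:\ -2\pi/3<\arg z<0\}
\]
the only possible limits of resonances as $f\to0$ are the zeros of a continued
reflection coefficient. These results do not contain Theorem \ref{main}, and we
know of no earlier proof of it other than that of \cite{HM}.

Our argument works with the resonant state $u$ itself. Suppose that $z$ is away
from $\Gamma$. If $z$ is small or lies outside $S$, the real part of the energy
identity for $u$ is already contradictory. In the rest of $S$ we compare $u$
with the outgoing solution $\psi$ of the equation without barriers. Since the
barriers have equal strength, a Wronskian identity shows that $|\psi u|$ has
nearly the same value at $-\kappa$ and at $\kappa$. But $|\psi|$ decreases
across the well, and by the imaginary part of the energy identity $|u|$ cannot
increase enough to compensate. The relative errors are $O(f/|z|)$, while
$\log|\psi|$ drops by at least a constant times $Lf/|z|$.

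Section \ref{desc} contains the proofs. The estimate of $\Ai'/\Ai$ is derived
from the classical asymptotic formulas in Appendix \ref{app}. We use no result
of \cite{HM}. Its separate theorems on counting and on dynamics are not
discussed here.

\section{Acknowledgements}

The model, the choice of Airy solutions and the logarithmic scale of the
regions are taken from \cite{HM}. Taking real and imaginary parts of Green's
identity is a classical device of Sturm--Liouville theory. Identity
\eqref{wronski} below is, up to a small error in $S$, a condition of zero
reflection. The link between Stark resonances in $S$ and zero reflection is due
to \cite{FH}. For zero reflection as a boundary value problem on an interval
with complex Robin conditions, see \cite{HKS}.

\section{Location of the resonances}\label{desc}

From now on $x\in[-\kappa,\kappa]$ in all estimates, and roots are principal.
The constants $C$, those implied by $O(\cdot)$, and the meaning of ``small
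$f$'' depend only on $\kappa$ and $\eta$.

\subsection{Two identities for the resonant state}

Put $\omega=e^{2\pi i/3}$ and
\[
 w(x)=f^{-2/3}(fx-z),\qquad \phi(x)=\Ai(w(x)),\qquad \psi(x)=\Ai(\omega w(x)).
\]
Both $\phi$ and $\psi$ solve $-u''+(fx-z)u=0$. For $\im z>0$, formula
\eqref{as1} shows that $\phi$ is square integrable at $+\infty$ and $\psi$ at
$-\infty$. A solution of $H_{\kappa,\eta,f}u=zu$ is a continuous function that
solves the same equation away from $\pm\kappa$, and whose derivative jumps by
$u(\pm\kappa)/\eta$ at $\pm\kappa$. Let $u_-$ be the solution equal to $\psi$
on $(-\infty,-\kappa]$ and $u_+$ the solution equal to $\phi$ on
$[\kappa,\infty)$. They are entire in $z$, and the Green's function is
\[
 G_z(x,y)=\frac{u_-(x)u_+(y)}{u_-'u_+-u_-u_+'},\qquad x\le y.
\]
At a resonance the denominator vanishes. Thus $u=u_-$ equals $\psi$ to the left
of the well and a multiple of $\phi$ to the right of it.

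Suppose that $\phi$ and $\psi$ have no zeros on $[-\kappa,\kappa]$, as will be
the case in each application, and set
\[
 a=-\phi'/\phi,\qquad b=\psi'/\psi.
\]
The resonant state satisfies $u(-\kappa)=\psi(-\kappa)\neq0$ and
\[
 u'(\kappa-0)=-(\eta^{-1}+a(\kappa))u(\kappa),\qquad
 u'(-\kappa+0)=(\eta^{-1}+b(-\kappa))u(-\kappa).
\]
Multiplying the equation by $\bar u$ and integrating by parts gives the energy
identity
\begin{multline}\label{energy}
 \int_{-\kappa}^{\kappa}\bigl(|u'|^2+(fx-z)|u|^2\bigr)\,dx\\
 +(\eta^{-1}+a(\kappa))|u(\kappa)|^2+(\eta^{-1}+b(-\kappa))|u(-\kappa)|^2=0.
\end{multline}
Next consider the Wronskian $\psi u'-\psi'u$. It vanishes to the left of the
well, is constant inside, and jumps by $(\psi u)(\pm\kappa)/\eta$ at
$\pm\kappa$. Just to the right of $\kappa$ it equals
$-(a(\kappa)+b(\kappa))(\psi u)(\kappa)$. Therefore
\begin{equation}\label{wronski}
 (\psi u)(-\kappa)=-\bigl[1+\eta(a(\kappa)+b(\kappa))\bigr]\,(\psi u)(\kappa).
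\end{equation}

\subsection{Resonance-free regions, proofs of Theorems \ref{main} and \ref{geom}}

We need two lemmas. The first is the real part of \eqref{energy}. Let
$\gamma=\min\{(8\kappa\eta)^{-1},(8\kappa^2)^{-1}\}$.

\begin{lemma}\label{real}
Suppose $\phi$ and $\psi$ have no zeros on $[-\kappa,\kappa]$, and that
$\re a(\kappa)$ and $\re b(-\kappa)$ are at least $-1/(2\eta)$. If
$\re z<\gamma-\kappa f$, then $z$ is not a resonance.
\end{lemma}

\begin{proof}
Let $u$ be a resonant state, and take norms in $L^2(-\kappa,\kappa)$.
Integrating $|u(x)|^2\le2|u(\kappa)|^2+4\kappa\|u'\|^2$ over the well, and then
using the real part of \eqref{energy}, we find
\[
 \gamma\|u\|^2\le\frac{|u(\kappa)|^2}{2\eta}+\|u'\|^2\le(\re z+\kappa f)\|u\|^2.
\]
So $u$ vanishes in the well, contrary to $u(-\kappa)\ne0$.
\end{proof}

The second lemma is the leading WKB approximation of $a$ and $b$. It is proved
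in Section \ref{wkbproof}. Put
\[
 q(x)=\sqrt{fx-z},\qquad \eps=f/|z|.
\]
If $|z|>f^{2/3}$, then $\eps<f^{1/3}$, and so $|q|\le\frac32|z|^{1/2}$ for
small $f$.

\begin{lemma}\label{wkb}
Let $f$ be small and suppose that
\begin{equation}\label{away}
 |z|>f^{2/3}\quad\text{and}\quad
 \dist(z-fx,\Gamma)\ge\rho\ \text{ for all }x\in[-\kappa,\kappa].
\end{equation}
Then $\phi$ and $\psi$ have no zeros on $[-\kappa,\kappa]$, and on this interval
\[
 a=q+O(\eps),\qquad
 b=\begin{cases}-q+O(\eps),& z\in S,\\ \phantom{-}q+O(\eps),& z\notin S.\end{cases}
\]
\end{lemma}

Under \eqref{away} the segment $\{z-fx:|x|\le\kappa\}$ does not meet
$\Gamma=\partial S$. Hence it lies in $S$ if $z\in S$, and outside $\overline S$
otherwise.

\begin{proof}[Proof of Theorem \ref{geom}]
Let $f$ be small and let $z$ be a resonance, so that $\im z\le0$. We must
exclude both $|z|\le f^{2/3}$ and \eqref{away}. Put
$r_0=\min\{\gamma/2,(4\eta)^{-2}\}$.

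\medskip\noindent
1. Lemma \ref{real} excludes each of the following cases.
\begin{itemize}
\item $|z|\le f^{2/3}$. Here $|w(x)|\le2$. Since $\Ai$ has no zeros in the disk
$|w|\le2$, both $a$ and $b$ are $O(f^{1/3})$.
\item \eqref{away} holds and $|z|\le r_0$. By Lemma \ref{wkb}, $|a|$ and $|b|$
are at most $3/(8\eta)+O(f^{1/3})$.
\item \eqref{away} holds and $z\notin S$. Since $\im z\le0$, we have $\re z<0$.
By Lemma \ref{wkb} and $\re q\ge0$, both $\re a$ and $\re b$ are at least
$-Cf^{1/3}$.
\end{itemize}

\noindent
2. It remains to consider $z\in S$ with $|z|>r_0$ satisfying \eqref{away}. Now
$\pi/6<\arg q<\pi/2$. We estimate the change in $|\psi|$ and in $|u|$ across
the well.

Since $z-fx=-q^2$ and $|q|^2\in\Gamma$,
\[
 \rho\le\bigl|q^2+|q|^2\bigr|=2|q|\re q\le3|z|^{1/2}\re q,
\]
that is, $\re q\ge L\eps$. As $b=-q+O(\eps)$, this gives
\begin{equation}\label{psidrop}
 \left|\frac{\psi(\kappa)}{\psi(-\kappa)}\right|
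 =\exp\int_{-\kappa}^{\kappa}\re b\,dx\le e^{(C-2\kappa L)\eps}.
\end{equation}

Since $\im z\le0$, the imaginary part of \eqref{energy} gives
\[
 \im a(\kappa)\,|u(\kappa)|^2\le-\im b(-\kappa)\,|u(-\kappa)|^2.
\]
We have $\im q(x)>0$ and $\im q(0)\ge|z|^{1/2}/2$, so
\[
 q(x)-q(0)=\frac{fx}{q(x)+q(0)}=O(\eps|z|^{1/2}).
\]
The errors in Lemma \ref{wkb} are also $O(\eps|z|^{1/2})$, because $|z|>r_0$.
Thus $\im a(\kappa)$ and $-\im b(-\kappa)$ are both of the form
$(1+O(\eps))\im q(0)$, and
\begin{equation}\label{uflat}
 \left|\frac{u(\kappa)}{u(-\kappa)}\right|\le1+C\eps.
\end{equation}

Finally $a(\kappa)+b(\kappa)=O(\eps)$. Inserting \eqref{psidrop} and
\eqref{uflat} in \eqref{wronski}, we obtain
\[
 1\le(1+C\eps)^2e^{(C-2\kappa L)\eps}\le e^{(3C-2\kappa L)\eps}.
\]
This is false for small $f$, since $L\ge\log f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{geom} a resonance has $|z|>f^{2/3}>f^{2/(3\beta)}$, so we may
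assume $|z|>f^{\beta/2}>f^{1/2}$. Choose $x$ and a ray of $\Gamma$ at distance
less than $\rho$ from $z-fx$. The distance $d$ from $z$ to this ray is less
than $\rho+\kappa f$, and $(\rho+\kappa f)/|z|\to0$ as $f\to0$, uniformly for
$|z|>f^{1/2}$. So the angle $\theta$ between $z$ and the ray is acute, and
$\theta\le\frac\pi2\sin\theta=\frac\pi2d/|z|$.

If the ray is $[0,\infty)$, then $d=|\im z|=|\im(z-fx)|<\rho$, and \eqref{ray1}
follows because $3\pi/2<5$. For the other ray, take $f$ so small that
$\kappa\le3\log f^{-1}$. Then $d<3fL(1+|z|^{-1/2})$, which gives \eqref{ray2}.
\end{proof}

\subsection{Proof of Lemma \ref{wkb}}\label{wkbproof}

Write $\Delta(v)=\dist(v,(-\infty,0])$, and let $v$ be either $w(x)$ or
$\omega w(x)$. In the two cases $f^{2/3}\Delta(v)$ is the distance from $z-fx$
to the first and the second ray of $\Gamma$, respectively. Also
$|v|=f^{-2/3}|z|(1+O(f^{1/3}))$. Hence \eqref{away} gives
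\[
 |v|^{3/2}\ge|v|^{1/2}\Delta(v)\ge3L(1-Cf^{1/3}),\qquad
 \tfrac32\log|v|\le\tfrac52L+Cf^{1/3}.
\]
For small $f$, Lemma \ref{airy} therefore applies at both points. It shows that
$\phi(x)$ and $\psi(x)$ are nonzero. Since $w'=f^{1/3}$, $-\omega=e^{-i\pi/3}$
and $f^{1/3}/|v|=O(\eps)$, it also gives
\[
 a=\sqrt{fx-z}+O(\eps),\qquad b=e^{-i\pi/3}\sqrt{\omega(fx-z)}+O(\eps).
\]
If $z\notin S$, then $-\pi<\arg(fx-z)<\pi/3$ and the last root is
$e^{i\pi/3}q$. If $z\in S$, then $\pi/3<\arg(fx-z)<\pi$, so multiplication by
$\omega$ crosses the cut and the root is $-e^{i\pi/3}q$. \qed

\appendix
\section{The function $\Ai'/\Ai$}\label{app}

We use the following classical facts. The zeros of $\Ai$ are real and negative,
the largest being $-2.338\ldots$ \cite[\S9.9]{DLMF}. As $v\to\infty$ in
$|\arg v|\le2\pi/3$,
\begin{equation}\label{as1}
\begin{aligned}
 \Ai(v)&=\frac{v^{-1/4}}{2\sqrt\pi}\,e^{-\frac23v^{3/2}}\bigl(1+O(|v|^{-3/2})\bigr),\\
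 \Ai'(v)&=-\frac{v^{1/4}}{2\sqrt\pi}\,e^{-\frac23v^{3/2}}\bigl(1+O(|v|^{-3/2})\bigr).
\end{aligned}
\end{equation}
As $y\to\infty$ in $|\arg y|\le\pi/3$, with $\xi=\frac23y^{3/2}-\frac\pi4$,
\begin{equation}\label{as2}
\begin{aligned}
 \Ai(-y)&=\pi^{-1/2}y^{-1/4}\bigl(\cos\xi+O(|y|^{-3/2}e^{|\im\xi|})\bigr),\\
 \Ai'(-y)&=\pi^{-1/2}y^{1/4}\bigl(\sin\xi+O(|y|^{-3/2}e^{|\im\xi|})\bigr).
\end{aligned}
\end{equation}
These are the leading terms of \cite[(9.7.5), (9.7.6), (9.7.9), (9.7.10)]{DLMF},
and they hold uniformly in the stated sectors.

\begin{lemma}\label{airy}
There are absolute constants $R$ and $C$ such that, if $|v|\ge R$ and
$|v|^{1/2}\Delta(v)\ge\frac32\log|v|$, then $\Ai(v)\ne0$ and
\[
 \left|\frac{\Ai'(v)}{\Ai(v)}+\sqrt v\right|\le\frac C{|v|}.
\]
\end{lemma}

\begin{proof}
For $|\arg v|\le2\pi/3$, divide the two formulas in \eqref{as1}. Otherwise we
may assume, by complex conjugation, that $v=-y$ with $y=|v|e^{-i\vartheta}$ and
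$0<\vartheta<\pi/3$. Then $\sqrt v=i\sqrt y$, $\Delta(v)=|v|\sin\vartheta$ and
\[
 -2\im\xi=\tfrac43|v|^{3/2}\sin\tfrac{3\vartheta}2
 \ge\tfrac43|v|^{1/2}\Delta(v)\ge2\log|v|.
\]
Thus $|e^{-2i\xi}|\le|v|^{-2}$, and the two brackets in \eqref{as2} equal
$\frac12e^{i\xi}$ and $\frac1{2i}e^{i\xi}$, each up to a factor
$1+O(|v|^{-3/2})$. Hence $\Ai(v)\ne0$ for large $|v|$, and
$\Ai'(v)/\Ai(v)=-i\sqrt y\,(1+O(|v|^{-3/2}))$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FH} R. Froese and I. Herbst, \emph{Resonances in the one dimensional
Stark effect in the limit of small field}, arXiv:1907.03333.

\bibitem{HM} I. Herbst and R. Mavi, \emph{Can we trust the relationship between
resonance poles and lifetimes?}, J. Phys. A \textbf{49} (2016), 195204;
arXiv:1511.03724.

\bibitem{HR} I. Herbst and J. Rama, \emph{Instability of pre-existing
resonances under a small constant electric field}, Ann. Henri Poincar\'e
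\textbf{16} (2015), 2783--2835.

\bibitem{HKS} H. Hernandez-Coronado, D. Krej\v{c}i\v{r}\'{\i}k and P. Siegl,
\emph{Perfect transmission scattering as a $\mathcal{PT}$-symmetric spectral
problem}, arXiv:1011.4281.

\bibitem{JY} A. Jensen and K. Yajima, \emph{Instability of resonances under
Stark perturbations}, arXiv:1804.05620.

\bibitem{K} E. Korotyaev, \emph{Asymptotics of resonances for 1d Stark
operators}, arXiv:1705.08072.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
Chapter 9, Airy and related functions, \texttt{https://dlmf.nist.gov/9}.

\end{thebibliography}
\end{document}
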